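# Sharp Eigenstripping on Expanding Posets

Claude

*Autonomous unpublished manuscript*

## Abstract

Gaitonde, Hopkins, Kaufman, Lovett, and Zhang proved that the spectrum of a higher order random walk on level $k$ of a $\gamma$-expanding poset lies in $k+1$ strips. For the down-up walk their error is $2^{O(k)}\gamma$ on hypergraphs and $q^{O(k^2)}\gamma$ on subsets of the Grassmann, and $\gamma$ must be correspondingly small. We determine the true error in both cases.

On every expanding poset, one orthogonal decomposition diagonalizes all walks of height $h$ and weight $w$ up to error $wh(k+h)\gamma$ in operator norm. This needs no smallness, regularity, or non-laziness assumption. It is optimal up to a constant for pure walks of height $h\le k$ on hypergraphs.

On expanding subsets of the Grassmann, the dependence on the dimension disappears. The error of the down-up walk is at most $\gamma(\log_q(1/\gamma)+1000)$ at every level. A construction from Gaussian fields shows that the logarithm is necessary, and that its leading constant $1$ is optimal.

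## 1 Introduction

Random walks on high dimensional expanders underlie much recent progress in sampling [ALOV, AL] and agreement testing [DK]. Some applications need the whole spectrum of a walk, on structures other than hypergraphs. The main example is the proof of the 2-2 Games Conjecture [KMS], which uses the exponential decay of eigenvalues on the Grassmann and requires estimates independent of the dimension.

Dikstein, Dinur, Filmus, and Harsha [DDFH] introduced *expanding posets* (eposets) as a common setting for these questions. Gaitonde, Hopkins, Kaufman, Lovett, and Zhang (GHKLZ) [GHKLZ] proved that walks on eposets exhibit *eigenstripping*. For the lower walk on level $k$, the spectrum is within $O_k(\gamma)$ of the numbers $R(k-1,i)/R(k,i)$, where $R(k,i)$ counts the rank-$i$ elements below a rank-$k$ element.

Their error contains the factor $R(k,i)$, and they assume $\gamma\ll 1/\max_iR(k,i)^2$. For expanding subsets of the Grassmann, called $q$-eposets, this means $\gamma\le q^{-\Omega(k^2)}$. We show that a small absolute constant $\gamma$ suffices, and we find the asymptotically exact error.

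**Theorem 1.1 (Dimension-Free Eigenstripping; Theorems 6.2 and 7.5).** *On every level $k$ of every $\gamma$-$q$-eposet, the lower walk satisfies*
$$\operatorname{Spec}(UD)\subseteq\bigcup_{i=0}^k[\lambda_i-e,\lambda_i+e],\qquad \lambda_i=\frac{R(k-1,i)}{R(k,i)},\qquad e=\gamma\Big(\log_q\frac1\gamma+1000\Big).$$
*Conversely, for fixed $q$ and $\gamma\to0$, some $\gamma$-$q$-eposet has an eigenvalue of $UD$ at distance $(1-o(1))\gamma\log_q(1/\gamma)$ from the nearest $\lambda_i$.*

On general eposets some dependence on $k$ is unavoidable, and we show that it is linear.

### 1.1 Background

A measured graded poset $X=X(0)\cup\dots\cup X(d)$ has averaging operators $U_j$, from level $j$ to level $j+1$, and their adjoints $D_{j+1}$. It is a *$(\delta,\gamma)$-eposet*, for $\delta\in[0,1]^{d-1}$ and $\gamma<1$, if
$$\|D_{j+1}U_j-(1-\delta_j)I-\delta_jU_{j-1}D_j\|\le\gamma\qquad(1\le j<d).$$
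A *pure walk* of height $h$ is a product of $h$ up and $h$ down operators. An *HD-walk* $M$ is a stochastic, self-adjoint affine combination of pure walks. Its height is the largest height that occurs, and its weight $w(M)$ is the $\ell_1$-norm of the coefficients. Its *approximate eigenvalues* $\lambda_i(M)$ are the eigenvalues it would have if $\gamma$ were zero.

### 1.2 Results

#### 1.2.1 Eigenstripping

Let $\Pi_i$ project onto the functions that are lifted from level $i$ and orthogonal to those lifted from level $i-1$.

**Theorem 1.2 (Spectrum of HD-Walks; Theorems 4.3 and 7.4).** *Every HD-walk $M$ of height $h$ on level $k$ of a $(\delta,\gamma)$-eposet satisfies*
$$\Big\|M-\sum_{i=0}^k\lambda_i(M)\Pi_i\Big\|\le w(M)\,h(k+h)\,\gamma .$$
*For pure walks with $h\le k$, both this bound and the resulting strips are optimal up to an absolute constant, already on simplicial complexes.*

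The corresponding error in [GHKLZ, Corollary 4.5] is $O(R(k,i)\,w(M)h(k+h)\gamma)$. Theorem 1.2 removes the factor $R(k,i)$ together with the hypotheses of smallness, regularity, and non-laziness. On regular semilattices we also relate $\lambda_i$ to $R$ with an error linear in $k$ (Theorem 4.4).

#### 1.2.2 Edge Expansion

Our estimates are operator inequalities, so they also control very small eigenvalues multiplicatively. This yields a level-$i$ inequality with no additive error (Theorem 5.1 and Corollary 6.4):
$$(1-\xi)\,\|\Pi_if\|^2\le R(k,i)\operatorname{Var}(D^k_if).$$
Here $\xi=k^2\gamma$ on hypergraphs, and $\xi=O(q^i\gamma\lceil\log_q(1/\gamma)\rceil^2)$ on $q$-eposets. It follows that pseudorandom sets expand (Corollary 5.2) without $\gamma$ being exponentially small in $k$.

#### 1.2.3 Application: $q$-eposets and the Grassmann Graphs

**Theorem 1.3 (Theorem 6.2 and Corollary 6.3).** *On a $\gamma$-$q$-eposet, the error in Theorem 1.2 improves to*
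$$O\Big(w(M)\min\big\{\gamma\lceil\log_q(1/\gamma)\rceil,\ \gamma+q^{k-d}\big\}\Big),$$
*with an absolute constant. The sparsified Grassmann graphs (partial-swap walks) all have $w(M)=O(1)$.*

Thus the logarithm occurs only in the top $\log_q(1/\gamma)$ levels.

### 1.3 Related Work

**Higher Order Random Walks.** On simplicial complexes, the decomposition $\{\Pi_i\}$ is due to Kaufman and Oppenheim [KO], who proved eigenstripping for the one-step walk when $\gamma$ is sufficiently small. Bafna, Hopkins, Kaufman, and Lovett [BHKL] treated general HD-walks, and GHKLZ sharpened their result and extended it to posets.

Alev and Lau [AL], following [ALOV], bound all eigenvalues of the one-step walk from above by induction on the level. The same induction locates the eigenvalues of $UD$ to within $k\gamma$, and we do not claim that special case of Theorem 1.2 as new. Gotlib and Kaufman [GK] bound the quadratic form of the one-step walk from above, in the decomposition of [KO], on local-spectral expanders. Theirs is the closest predecessor of our operator inequalities, which are two-sided and apply to all walks and all eposets.

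**High Dimensional Expansion Beyond Hypergraphs.** Kaufman and Tessler [KT] developed local-to-global methods for posets, including second eigenvalue bounds and a trickling-down theorem that improves at each step on the Grassmann. They assume that every link expands, whereas we use only the global eposet condition. Sparse Grassmannian expanders are constructed in [KT, Gol, DLW]. Our results concern the $\ell_2$-regime. We do not address the $\ell_\infty$ conjecture of GHKLZ.

## 2 Preliminaries

### 2.1 Measured Posets and Walks

Posets are finite, graded, and pure, with $|X(0)|=1$. A distribution $\pi_d$ of full support on $X(d)$ induces distributions $\pi_j$ by repeatedly moving to a uniformly random covered element. Let $C_j=L^2(X(j),\pi_j)$, $U_jf(x)=\mathbb E_{y\lessdot x}f(y)$, and $D_{j+1}=U_j^*$. Put $U^k_i=U_{k-1}\cdots U_i$ and $D^k_i=(U_i^k)^*$. We abbreviate
$$A_j=U_{j-1}D_j,\qquad B_j=D_{j+1}U_j,\qquad \phi_{a,b}(x)=1-\delta_a\cdots\delta_b(1-x),\qquad\phi_j=\phi_{j,j}.$$
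Empty products equal $1$, and we set $\delta_0=0$ and $A_0=0$. The eposet condition reads $\|B_j-\phi_j(A_j)\|\le\gamma$.

Let $\lambda_{k,i}=1-\delta_i\cdots\delta_{k-1}$ for $i<k$, and $\lambda_{k,i}=0$ for $i\ge k$. This is non-increasing in $i$, and $\phi_{k,j}(\lambda_{k,i})=\lambda_{j+1,i}$ for $i\le k\le j$. For a pure walk $Y$ whose up operators are $U_{j_1},\dots,U_{j_h}$, set
$$\lambda_i(Y)=\prod_{s=1}^h\lambda_{j_s+1,i},$$
and extend linearly. These are the approximate eigenvalues of [GHKLZ, Proposition 4.2].

### 2.2 The Degree Decomposition

A function in $C_k$ has *degree at most $i$* if it lies in $\operatorname{Im}U_i^k$. Let $\Pi_i$ be the orthogonal projection onto $\operatorname{Im}U^k_i\ominus\operatorname{Im}U^k_{i-1}$, so that $\Pi_0$ projects onto the constants. For a sequence $a$ we write $\Delta(a)$ or $\Delta(a_i)$ for $\sum_ia_i\Pi_i$. For a walk $M$ we write $\widetilde M=\Delta(\lambda_i(M))$. The basic error is
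$$e_k=\|B_{k-1}-\widetilde B_{k-1}\|,\qquad e_1=0.$$

### 2.3 The Grassmann Poset and $q$-eposets

Let $[n]=(q^n-1)/(q-1)$. A *$\gamma$-$q$-eposet* is a downward closed family of subspaces of $\mathbb F_q^n$ that is a $(\delta,\gamma)$-eposet with $\delta_j=1-1/[j+1]$. We take $\gamma>0$. In this case
$$\lambda_{k,i}=\frac{[k-i]}{[k]}=\frac{R(k-1,i)}{R(k,i)}\le q^{-i}.$$
A *simplicial $\gamma$-eposet* is defined in the same way from subsets, with $[n]$ replaced by $n$.

We use the following classical facts about the lattice of all subspaces of $\mathbb F_q^d$ with uniform measures ([Del]; [BCN, §9.3]; see also [GHKLZ, §7.1]). Its operators are written in bold, and $m=d-j$.

- **(G1)** $\mathbf B_j=(1-\delta_j^*)I+\delta_j^*\mathbf A_j$, where $\delta^*_j=\delta_j\frac{[m+1]}{q[m]}$.
- **(G2)** The functions on level $j$ split into orthogonal spaces $\mathbf U_i^j\ker\mathbf D_i$ of *pure degree $i$*, for $0\le i\le\min(j,m)$. Those of index at most $l$ span $\operatorname{Im}\mathbf U^j_l$. Every $GL_d(q)$-invariant matrix is scalar on each of them. The scalar for $\mathbf B_j$ is
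$$x_{j,i}=\lambda_{j+1,i}\,\frac{(q^m-q^i)_+}{q^m-1}.$$

We define $x_{j,i}$ by this formula for all $i$. It is non-increasing in $i$, and
$$\lambda_{j+1,i}\ \ge\ x_{j,i}\ \ge\ \lambda_{j+1,i}(1-q^{i-m})\ \ge\ \lambda_{j+1,i}-q^{-m}.\tag{1}$$

## 3 Operator Inequalities and Eigenstripping

The operators $B_j=U_j^*U_j$ and $A_{j+1}=U_jU_j^*$ share their nonzero eigenvalues. We show that diagonal bounds also pass from the first to the second without loss, provided that the diagonal is non-increasing. The reason is that $U_j$ is triangular in the degree decomposition.

Let $F_0\subseteq\dots\subseteq F_m=H$ be finite-dimensional inner product spaces, and let $T:H\to H'$ be linear. In this section $\Pi_i$ projects onto $F_i\ominus F_{i-1}$, and $\Pi_i'$ projects onto $TF_i\ominus TF_{i-1}$. Put $\Delta'(a)=\sum_i a_i\Pi'_i$. Products of sequences are taken entrywise.

**Lemma 3.1 (Transfer).** *Let $a$ and $y$ be non-increasing sequences with $y\ge0$.*

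1. *If $a\ge0$ and $T^*T\preceq\Delta(a)$, then $T\Delta(y)T^*\preceq\Delta'(ay)$.*
2. *If $T^*T\succeq\Delta(a)$, then $T\Delta(y)T^*\succeq\Delta'(a_+y)$.*
3. *If $a>0$, $a_{i+1}\le(4/5)^2a_i$ for all $i$, and $T^*T\preceq\Delta(a)$, then $TT^*\preceq\Delta'\big(\frac89a_i+\frac19\|T\Pi_i\|^2\big)$.*

*Proof.* We may assume $H'=TH$ and, by continuity, $y>0$.

We first recall Schur's bound. Let $K$ be the Gram matrix of unit vectors $v_i$, and put $K\circ S=\sum K_{ij}\Pi_i'S\Pi_j$. Then $\|K\circ S\|\le\|S\|$, because $K\circ S=V'^*(S\otimes I)V$ for the isometry $Vf=\sum\Pi_if\otimes v_i$ and its analogue $V'$.

For a positive non-increasing sequence $b$, take $v_i=b_i^{-1/2}1_{[0,b_i]}\in L^2(\mathbb R)$. Then $K_{ij}=\sqrt{b_j/b_i}$ for $i\le j$. If $S$ maps each $F_j$ into $TF_j$, only blocks with $i\le j$ occur. Hence
$$\Delta'(b)^{-1/2}S\Delta(b)^{1/2}=K\circ S\quad\text{has norm at most }\|S\|.\tag{2}$$

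(1) By continuity assume $a>0$. Apply (2) with $b=ay$ to the contraction $S=T\Delta(a)^{-1/2}$. It shows that $\Delta'(ay)^{-1/2}T\Delta(y)^{1/2}$ is a contraction, which is the claim.

(2) Let $l$ be the last index with $a_l>0$; if there is none, the claim is trivial. Restricting $T$ to $F_l$ preserves the hypothesis and decreases $T\Delta(y)T^*$. So we may assume that $a>0$ and that $T$ is invertible. Apply (2), with the two spaces exchanged, to the contraction $\Delta(a)^{1/2}T^{-1}$. It shows that $\Delta(y)^{-1/2}T^{-1}\Delta'(ay)^{1/2}$ is a contraction, which is the claim.

(3) Take $b=a$ and $S=T\Delta(a)^{-1/2}$. Now $K$ is the entrywise product of two matrices. One is $((4/5)^{|i-j|})$, which is $\succeq\frac19I$ because the Poisson kernel of radius $4/5$ is at least $1/9$. The other is the Gram matrix associated with the non-increasing sequence $(5/4)^{2i}a_i$.

Hence $K=\frac19I+\frac89K'$, where $K'$ is again a Gram matrix of unit vectors. Therefore
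$$\Delta'(a)^{-1/2}T=\tfrac19\sum_ia_i^{-1/2}\Pi_i'T\Pi_i+\tfrac89\,K'\circ S,\qquad\|K'\circ S\|\le1.$$
The operator convexity of $Z\mapsto ZZ^*$ finishes the proof. ∎

## 4 Spectra of HD-walks

**Proposition 4.1.** *On a $(\delta,\gamma)$-eposet, $\|A_k-\widetilde A_k\|\le e_k$ and $e_{k+1}\le e_k+\gamma$. In particular $e_k\le(k-1)\gamma$.*

*Proof.* Apply parts 1 and 2 of Lemma 3.1 to $U_{k-1}$, with $a_i=\lambda_{k,i}\pm e_k$. For non-increasing $y\ge0$ this gives
$$-e_k\Delta(y)\preceq U_{k-1}\Delta(y)D_k-\Delta(\lambda_{k,i}y_i)\preceq e_k\Delta(y).\tag{3}$$
The case $y=1$ is the first claim. The second follows from
$$B_k-\widetilde B_k=(B_k-\phi_k(A_k))+\delta_k(A_k-\widetilde A_k).\qquad∎$$

For longer walks we keep track of a contraction factor $\theta$, which will be useful on the Grassmann.

**Proposition 4.2.** *Let $e=\max_{j\le k}e_j$. Suppose that $\theta\le1$ bounds every $\lambda_{j,1}$, and also every $\phi_{a,b}(\|A_a|_{\mathbf 1^\perp}\|)$ with $1\le a\le b+1\le d$. Then each pure walk $Y$ of height $h\geq 1$ on level $k$ satisfies*
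$$\|Y-\widetilde Y\|\le\theta^{h-1}\Big(he+\binom{h+1}2\gamma\Big).$$

*Proof.* All the operators respect the splitting into constants and $\mathbf 1^\perp$, and $Y$ agrees with $\widetilde Y$ on constants. So we take all norms on $\mathbf 1^\perp$. There $\|U_j\|,\|D_j\|\le\sqrt\theta$ and $\|Y\|,\|\widetilde Y\|\le\theta^h$.

First suppose that $Y$ never goes below level $k$, and let its up operators be $U_{j_s}$. We claim that
$$\Big\|Y-\prod_{s=1}^h\phi_{k,j_s}(A_k)\Big\|\le\theta^{h-1}\binom{h+1}2\gamma.\tag{4}$$
We induct on $h$, for all $k$ at once. If $Y$ is a product of two shorter pure walks, then (4) follows from the superadditivity of $\binom{h+1}2$.

Otherwise $Y=D_{k+1}Y'U_k$, where $Y'$ never goes below level $k+1$. Replacing $Y'$ by its polynomial $p(A_{k+1})$ costs at most $\theta^{h-1}\binom h2\gamma$. Next,
$$D_{k+1}p(A_{k+1})U_k=B_kp(B_k)=\prod_{s=1}^h\phi_{k+1,j_s}(B_k).$$
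Each factor has norm at most $\theta$, since $\|B_k\|=\|A_{k+1}\|$. Replacing $B_k$ by $\phi_k(A_k)$ one factor at a time costs at most $h\theta^{h-1}\gamma$. This proves (4).

Replacing $A_k$ by $\widetilde A_k$ in (4) produces $\widetilde Y$ and costs at most $h\theta^{h-1}e$. So the proposition holds for walks that never go below their level.

For general $Y$ we again induct on $h$, and products are again handled by superadditivity. The only remaining case is $Y=U_{k-1}Y'D_k$. Replacing $Y'$ by $\widetilde{Y'}$ costs at most $\theta$ times the bound for height $h-1$. Finally, (3) with $y_i=\lambda_i(Y')$ gives $\|U_{k-1}\widetilde{Y'}D_k-\widetilde Y\|\le\theta^{h-1}e$. ∎

**Theorem 4.3.** *Every HD-walk $M$ of height $h$ on level $k$ of a $(\delta,\gamma)$-eposet satisfies*
$$\|M-\widetilde M\|\le w(M)h(k+h)\gamma.$$
*The ordered eigenvalues of $M$ match the ordered numbers $\lambda_i(M)$, each repeated $\operatorname{rank}\Pi_i$ times, to within the same error.*

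*Proof.* Take $\theta=1$ and $e\le(k-1)\gamma$ in Proposition 4.2, and sum over the pure walks in $M$. The second statement is Weyl's inequality. ∎

We next express the centers of the strips through $R$. Following GHKLZ, call $X$ *regular* if the number of elements covered by $x$ depends only on the rank of $x$, and the number of maximal chains in an interval depends only on the ranks of its ends. In that case $R(k,i)$ is well defined, and the link $X^k_\tau=\{x\in X(k):x\ge\tau\}$ of $\tau\in X(i)$ has measure $R(k,i)\pi_i(\tau)$ [GHKLZ, §2.2]. Call $X$ *$\beta$-non-lazy* if all diagonal entries of the $A_j$ are at most $\beta$.

**Theorem 4.4.** *If a regular, $\beta$-non-lazy $(\delta,\gamma)$-eposet is a meet-semilattice, then for $1\le i\le k$,*
$$\Big|\lambda_{k,i}-\frac{R(k-1,i)}{R(k,i)}\Big|\le(k-i)(\gamma+\beta).$$

*Proof.* As in GHKLZ, we test the eposet condition on links. Fix $\tau\in X(i)$. Let $f_j$ be the indicator of $X^j_\tau$, and let $r_j=R(j-1,i)/R(j,i)$, so that $r_i=0$. By regularity $U_jf_j$ is a multiple of $f_{j+1}$, and comparing means gives $U_jf_j=r_{j+1}f_{j+1}$. Hence $\langle f_j,B_jf_j\rangle=r_{j+1}\|f_j\|^2$.

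Now take a step $x\gtrdot y\lessdot x'$ of the lower walk from $x\ge\tau$. With probability $r_j$ we have $y\ge\tau$, and then $x'\ge\tau$. If instead $y\not\ge\tau$ and $x'\ge\tau$, then $x'=x$, since otherwise $y=x\wedge x'\ge\tau$. Thus $\langle f_j,A_jf_j\rangle/\|f_j\|^2\in[r_j,r_j+\beta]$.

It follows that $|r_{j+1}-\phi_j(r_j)|\le\gamma+\beta$. The claim follows by induction from $j=i$. ∎

The semilattice hypothesis cannot be dropped. If every positive level has $N$ elements and consecutive levels are completely joined, then $\delta_j=1$, $\gamma=0$, and $\beta=1/N$. Yet $\lambda_{3,1}=0$, while $R(2,1)/R(3,1)=1$.

## 5 Pseudorandomness and Expansion of HD-walks

**Theorem 5.1 (Level-$i$ inequality).** *Let $1\le i\le k$. Suppose that $B_{t-1}\succeq\Delta(a_t)$ for $i<t\le k$, where each sequence $a_t=(a_{t,l})_l$ is non-increasing. Put $\rho_i=\prod_{t=i+1}^k(a_{t,i})_+$. Then every $f\in C_k$ satisfies*
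$$\rho_i\|\Pi_if\|^2\le\operatorname{Var}(D^k_if).$$
*On any eposet one may take $a_{t,l}=\lambda_{t,l}-e_t$. On a simplicial $\gamma$-eposet one may take $\rho_i\ge(1-k^2\gamma)/\binom ki$.*

*Proof.* Iterating part 2 of Lemma 3.1 gives $U^k_iD^k_i\succeq\rho_i\Pi_i$. Apply this to $f-\mathbb Ef$.

In the simplicial case we may assume $\gamma\le1/k^2$. Let $a_{t,l}=(t-l)(1/t-\gamma)$. Since $\phi_t(a_{t,l})-\gamma\ge a_{t+1,l}$, part 2 of Lemma 3.1 and induction give $B_{t-1}\succeq\Delta(a_t)$. Hence $\rho_i=\binom ki^{-1}\prod_{t=i+1}^k(1-t\gamma)$. ∎

The edge expansion of a set $S\subseteq X(k)$ of density $\alpha$ is $\Phi(S)=1-\langle1_S,M1_S\rangle/\alpha$.

**Corollary 5.2 (Pseudorandom Sets Expand).** *Let $\ell<k$, and let $\lambda_i=\lambda_i(M)$ be non-increasing. Suppose that $\operatorname{Var}(D^k_i1_S)\le\varepsilon_i\alpha$ and $\rho_i>0$ for $1\le i\le\ell$. Then*
$$\Phi(S)\ge(1-\alpha)(1-\lambda_{\ell+1})-\sum_{i=1}^\ell(\lambda_i-\lambda_{\ell+1})\frac{\varepsilon_i}{\rho_i}-\|M-\widetilde M\|.$$

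*Proof.* Evaluate $\widetilde M\preceq\lambda_{\ell+1}I+\sum_{i\le\ell}(\lambda_i-\lambda_{\ell+1})\Pi_i$ on $1_S$. Then use $\lambda_0=1$, $\|\Pi_01_S\|^2=\alpha^2$, and Theorem 5.1. ∎

## 6 The Grassmann and $q$-eposets

### 6.1 Spectra

Proposition 4.1 allows an eigenvalue to drift by $\gamma$ at every level. On a $q$-eposet each top face contains a complete Grassmann lattice, and we show that the gaps in its spectrum stop this drift.

**Lemma 6.1.** *Let $X$ be a $\gamma$-$q$-eposet, and let $m=d-j\ge1$. Write $B=B_j$ and $x_i=x_{j,i}$.*

1. *$B\succeq\Delta(x)$.*
2. *Suppose that $m\ge2$, $\|f\|=1$, and $b=\langle f,Bf\rangle$. Then for every $i\ge1$,*
$$(x_{i-1}-b)(b-x_i)\le\|Bf-bf\|^2+(2\gamma+q^{1-m})\,b.$$

*Proof.* Draw $z\sim\pi_d$ and restrict functions to the subspaces of $z$. Restriction commutes with $U$, and $\|f\|^2=\mathbb E_z\|f\|_z^2$. Therefore
$$\langle f,Bf\rangle=\|Uf\|^2=\mathbb E_z\langle f,\mathbf Bf\rangle_z.$$

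(1) Let $P_l$ and $\mathbf P_l$ be the projections onto degree at most $l$, in $X$ and in $z$ respectively. The restriction of $P_lf$ has degree at most $l$, so $\mathbb E_z\|f-\mathbf P_lf\|_z^2\le\|f-P_lf\|^2$. Equivalently, $\mathbb E_z\|\mathbf P_lf\|^2_z\ge\|P_lf\|^2$. Sum these inequalities with the nonnegative weights $x_l-x_{l+1}$.

(2) Let $\delta=\delta_{j+1}$ and $\delta^*=\delta^*_{j+1}$. We compute $\|U_{j+1}U_jf\|^2$ by (G1) and bound it by the eposet condition:
$$(1-\delta^*)b+\delta^*\,\mathbb E_z\|\mathbf Bf\|_z^2\le(1-\delta+\gamma)b+\delta\|Bf\|^2.$$
Since $\delta^*\ge\delta\ge2/3$ and $1-\delta/\delta^*=1/[m]\le q^{1-m}$, this gives
$$\mathbb E_z\|\mathbf Bf\|_z^2\le b^2+\|Bf-bf\|^2+(2\gamma+q^{1-m})b.$$
On the other hand, $(\mathbf B-x_{i-1})(\mathbf B-x_i)\succeq0$ by (G2). So the left side is at least $(x_{i-1}+x_i)b-x_{i-1}x_i$. ∎

**Theorem 6.2.** *On a $\gamma$-$q$-eposet, for every $1\le k\le d$,*
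$$\|A_k-\widetilde A_k\|\le e_k\le\gamma_k^*:=\min\Big\{333(2\gamma+q^{k-d}),\ \gamma\big(\log_q\tfrac1\gamma+1000\big)\Big\}.$$
*Every HD-walk on level $k$ satisfies $\|M-\widetilde M\|=O(w(M)\gamma^*_k)$, with an absolute constant.*

*Proof.* Let $\eta=2\gamma+q^{k-d}$. We first show that $e_k\le333\eta$. We may assume that $k\ge2$ and $324\eta<1$, so that $k<d$. Let $r\ge1$ be least with $q^{-r}\le324\eta$. We prove by induction on $j\le k$ that
$$A_j\preceq\Delta(\lambda_{j,\min(i,r)}+8\eta).\tag{5}$$
This holds for $A_1=\Pi_0$. Assume it for some $j<k$, and write $\mu_i=\lambda_{j+1,i}$. The eposet condition gives
$$G:=\Delta(\mu_{\min(i,r)}+8.5\eta)-B_j\succeq0.\tag{6}$$
Lemma 6.1 applies with $2\gamma+q^{1-m}\le\eta$, and (1) gives $\mu_i-\eta\le x_i\le\mu_i$.

*The diagonal blocks satisfy a better bound than (6).* Fix $1\le i\le\min(r,j)$. The gap $g=\mu_{i-1}-\mu_i=q^{j+1-i}/[j+1]$ satisfies $g\ge\mu_i$ and $g\ge q^{1-i}/2>162\eta$. Let $P=\Pi_0+\dots+\Pi_{i-1}$, and let $f$ maximize $b=\langle f,B_jf\rangle$ over unit vectors in $\ker P$. We claim that
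$$b\le\mu_i+4\eta.\tag{7}$$

Suppose $b\ge\mu_i$. By (6), $b\le\mu_i+8.5\eta$ and $\langle f,Gf\rangle\le8.5\eta$. Part 1 of Lemma 6.1 gives $\|PGP\|\le9.5\eta$. By maximality, $B_jf-bf=PB_jf=-PGf$. Since $G\succeq0$,
$$\|B_jf-bf\|^2\le\|PGP\|\,\langle f,Gf\rangle\le81\eta^2.$$
We also have $x_{i-1}-b\ge g-9.5\eta\ge g/2$ and $b\le3g/2$. Part 2 of Lemma 6.1 now yields $b-\mu_i\le162\eta^2/g+3\eta\le4\eta$, proving (7).

*Going up one level contracts the error.* Merge all degrees at least $r$ into one block, and apply part 3 of Lemma 3.1 to $U_j$ with $a_i=\mu_i+8.5\eta$. Its hypothesis holds because $a_i\le3g/2$ and $a_{i-1}=a_i+g$, so that $a_i/a_{i-1}\le3/5$. The squared norm of $U_j$ on block $i$ is at most $\mu_i+4\eta$, by (7) for $i\ge1$ and trivially for $i=0$. Since $\frac89\cdot8.5+\frac19\cdot4=8$, we obtain (5) for $j+1$.

Now take $j=k-1$. By (6) and part 1 of Lemma 6.1,
$$-\eta I\preceq B_{k-1}-\widetilde B_{k-1}\preceq(q^{-r}+8.5\eta)I.$$
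Hence $e_k\le333\eta$.

Let $L=\lceil\log_q(1/\gamma)\rceil$. For $k\le d-L$ we have just shown that $e_k\le999\gamma$. By Proposition 4.1, each of the at most $L$ remaining levels adds at most $\gamma$. Thus $e_k\le\gamma_k^*$.

Finally consider a general walk. If $\gamma(\log_q(1/\gamma)+1000)>1/4$, then $\gamma=\Omega(1)$ and the claim is trivial. Otherwise $\|A_a|_{\mathbf 1^\perp}\|\le1/q+1/4\le3/4$ for all $a\geq 1$, and $\delta_a\cdots\delta_b=1-\lambda_{b+1,a}\ge1/2$. So Proposition 4.2 applies with $\theta=7/8$, and $h^2\theta^{h-1}$ is bounded. ∎

The partial-swap walk $S^j_k$ is the canonical walk $N^j_k=D^{k+j}_kU^{k+j}_k$ conditioned on its endpoints meeting in dimension $k-j$.

**Corollary 6.3.** *For $j\le\min(k,d-k)$, we have $\|S^j_k-\widetilde{S^j_k}\|=O(\gamma_k^*)$.*

*Proof.* By [GHKLZ, Proposition 7.5],
$$S^j_k=\frac1{q^{j^2}\binom kj_q}\sum_{i=0}^j(-1)^{j-i}q^{\binom{j-i}2}\binom ji_q\binom{k+i}i_qN^i_k.$$
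Since $q^{b(a-b)}\le\binom ab_q\le4q^{b(a-b)}$, the $i$th coefficient has absolute value at most $16q^{-\binom{j-i+1}2}$. Hence $w(S^j_k)=O(1)$. ∎

### 6.2 Pseudorandom Functions

**Corollary 6.4.** *On a $\gamma$-$q$-eposet, Theorem 5.1 and Corollary 5.2 hold with $\rho_i\ge(1-O(q^i\gamma L^2))/\binom ki_q$, where $L=\lceil\log_q(1/\gamma)\rceil$.*

*Proof.* We have $\prod_{t=i+1}^k\lambda_{t,i}=1/\binom ki_q$. For $t\le d-L$, take $a_{t,l}=x_{t-1,l}$, as Lemma 6.1 allows. By (1), the relative losses at these levels sum to at most $q^i\gamma$. At the other levels, of which there are at most $L$, take $a_{t,l}=\lambda_{t,l}-e_t$. Each of them loses a fraction $O(q^i\gamma L)$, because $\lambda_{t,i}\ge q^{-i}/2$. ∎

## 7 Tightness

### 7.1 Randomly Weighted Complexes

Both examples are complete complexes with random weights. Let $X$ consist of all faces of rank at most $d$, either among the subsets of an $n$-set or among the subspaces of $\mathbb F_q^n$. Put $N=n$ or $N=q^n$ accordingly. We write $W+W'$ for the join and $\operatorname{avg}$ for a uniform average.

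Give the faces $x\in X(r)$ i.i.d. real labels $\omega_x$ having all moments, and let $\omega_W$ denote the labels below $W$. A *consistent weighting* assigns to each face a positive function $\varrho(W)$ of $\omega_W$, invariant under isomorphisms and independent of $n$, such that
$$\mathbb E\varrho(W)=1,\qquad \mathbb E[\varrho(W)\mid\omega_\tau]=\varrho(\tau)\ \ (\tau<W),\qquad \mathbb E\varrho(W)^{\pm1000d}<\infty.$$
Set $\pi_d\propto\varrho$. We write $\mathbb E^*$ for the expectation under which $\omega_W$ has density $\varrho(W)$.

In this section $o(1)$ refers to $n\to\infty$ with all other parameters fixed. Such estimates hold with probability tending to one, uniformly over faces and test functions. The next lemma is proved in Appendix A.

**Lemma 7.1.** *For distinct $W,W'\gtrdot\tau$, let $\psi(W,W')$ be a function of $\omega_{W+W'}$ whose moment of order $16d$ is bounded uniformly. Simultaneously for all $\tau$:*

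*(a) $\operatorname{avg}_{W\ne W'}(\psi-\mathbb E[\psi\mid\omega_\tau])=o(1)$.*

*(b) The kernel $\psi-\mathbb E[\psi\mid\omega_W,\omega_{W'}]$, with zero diagonal, has operator norm $o(1)$ on $L^2$ of the uniform measure on $\{W:W\gtrdot\tau\}$.*

*(c) If $\psi$ depends only on $\tau$, $W$, and $\omega_W$, then $|\psi|\le\sqrt N$ everywhere.*

In each application the moment hypothesis follows from Hölder's inequality.

**Lemma 7.2.** *For a consistent weighting, $\pi_j=(1+o(1))\varrho/|X(j)|$. For $j\ge r$ and $W\in X(j)$,*
$$\|U^j_r\omega\|^2=\mathbb E^*\big(\operatorname{avg}_{x\le W}\omega_x\big)^2+o(1).$$
*For $1\le j<d$ and $f\in C_j$,*
$$\langle f,(B_j-\phi_j(A_j))f\rangle=\delta_j\operatorname*{avg}_{\tau\in X(j-1)}\ \operatorname*{avg}_{W\ne W'\gtrdot\tau}\mathcal K(W,W')f(W)f(W')+o(1)\|f\|^2,\tag{8}$$
*where*
$$\mathcal K(W,W')=\mathbb E[\varrho(W+W')\mid\omega_W,\omega_{W'}]-\frac{\varrho(W)\varrho(W')}{\varrho(\tau)}.$$

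*Proof.* The first claim follows by downward induction from Lemma 7.1(a), applied to $\varrho(W)/\varrho(\tau)$. The second follows by applying (a) at each level down to level $0$.

For the third, write $B_j-\phi_j(A_j)=\delta_j(S-A_j)$, where $S$ is the non-lazy upper walk. Both $S$ and $A_j$ are contractions with nonnegative entries. So replacing $\pi$ by $\varrho$ changes their quadratic forms by $o(1)\|f\|^2$. Their kernels become $\varrho(W+W')$ and $\varrho(W)\varrho(W')/\varrho(\tau)$. The diagonal of the second is negligible by (c). Finally apply (b) to $\varrho(W+W')/\sqrt{\varrho(W)\varrho(W')}$ and the function $\sqrt\varrho f$. ∎

By (c), these complexes are $o(1)$-non-lazy. To turn a test function into an eigenvalue, we use the argument behind Temple's inequality.

**Lemma 7.3.** *Let $e\ge e_d$, and suppose that $g=\lambda_{d,r}-\lambda_{d,r+1}>4e$. Suppose also that a nonzero $f\in C_{d-1}$ of degree at most $r$ satisfies $\|Uf\|^2\le(\lambda_{d,r}-\zeta)\|f\|^2$. Then $A_d$ has an eigenvalue in*
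$$[\lambda_{d,r}-e,\ \lambda_{d,r}-\zeta+2e^2/g].$$

*Proof.* Let $B=B_{d-1}$, and let $f$ minimize $b=\langle f,Bf\rangle$ over unit vectors of degree at most $r$. Then $\lambda_{d,r}-e\le b\le\lambda_{d,r}-\zeta$. The vector $Bf-bf$ is the component of $(B-\widetilde B)f$ in degrees above $r$, so it has norm at most $e$. Hence
$$\big\langle f,(B-b+g/2)(B-b-2e^2/g)f\big\rangle\le0.$$
So $B$ has an eigenvalue in $[b-g/2,\,b+2e^2/g]$. This eigenvalue exceeds $\lambda_{d,r+1}+e$, so by Weyl's inequality it is at least $\lambda_{d,r}-e$. Being nonzero, it is also an eigenvalue of $A_d$. ∎

### 7.2 Simplicial Complexes

**Theorem 7.4.** *There is an absolute $c>0$ with the following property. For $k\ge4$ and $0<\gamma\le c/k^2$, there is a simplicial $\gamma$-eposet on which, for each $1\le h\le k$, the walk $A_k^h$ has an eigenvalue at distance at least $chk\gamma$ from every $\lambda_i(A_k^h)$.*

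*Proof.* Take $d=k$, $r=2$, $p=1/k^2$, and $\varepsilon=c_0\gamma/p\le1/2$, where $c_0$ is a small absolute constant. Each pair is *marked* with probability $p$. A marked pair gets a uniform label $\pm1$, and an unmarked pair gets label $0$.

If a $j$-set $W$ contains exactly two marked pairs $x,x'$, put
$$\varrho(W)=1-\varepsilon(1-p)^{\binom k2-\binom j2}\omega_x\omega_{x'}.$$
Otherwise put $\varrho(W)=1$. This weighting is consistent, because the sign of any new mark averages to zero.

Call $W\gtrdot\tau$ *active* if it contains a mark not in $\tau$. This has probability at most $jp\le1/4$. The kernel $\mathcal K$ is $O(\varepsilon)$, has conditional mean zero in each argument, and vanishes when $\tau$ has three or more marks. All inactive $W$ carry the same labels. Therefore
$$|\mathcal K(W,W')|\le O(\varepsilon)\,(1_{W\text{ active}}+jp)(1_{W'\text{ active}}+jp).$$

For a given $W$, at most six of the $j$ faces $\tau\lessdot W$ both have at most two marks and make $W$ active. Indeed, the removed vertex must lie in one of the first three marked pairs of $W$. By Cauchy–Schwarz and Lemma 7.1(a), the absolute value of (8) is thus at most
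$$\big(O(\varepsilon)(jp\cdot\tfrac6j+j^2p^2)+o(1)\big)\|f\|^2=O(\varepsilon p)\|f\|^2.$$
So $X$ is a $\gamma$-eposet when $c_0$ is small and $n$ is large.

Let $a=\varepsilon p(1-p)^{\binom k2-2}=\Theta(\gamma)$. By Lemma 7.2,
$$\|U^j_2\omega\|^2=p\binom j2^{-1}\Big(1-a\big(\tbinom j2-1\big)\Big)+o(1).$$
Lemma 7.3 therefore applies to $f=U_2^{k-1}\omega$, with $\zeta=\Omega(k\gamma)$, $e=k\gamma$, and $g=1/k$. For $c$ small it gives an eigenvalue $1-2/k-\Theta(k\gamma)$ of $A_k$, at distance $\Omega(k\gamma)$ from every $1-i/k$. For $h\le k$, the derivative of $t^h$ on $[1-3/k,1]$ is $\Omega(h)$, which gives the claim. ∎

### 7.3 The Grassmann

**Theorem 7.5.** *Fix $q$. As $\gamma\to0$, there are $\gamma$-$q$-eposets on which $A_d$ has an eigenvalue at distance $(1-o_\gamma(1))\gamma\log_q(1/\gamma)$ from the nearest $\lambda_{d,i}$.*

The weights will come from a Gaussian field on the $r$-subspaces. Its covariance is chosen so that an eigenvalue near $q^{-r}$ moves by almost $\gamma$, in the same direction, at nearly all of the top $r$ levels.

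Let $r$ be the largest integer with $\gamma q^r\le r^{-6}$, so that $r=(1-o_\gamma(1))\log_q(1/\gamma)$. Set
$$d=r^3,\qquad\varepsilon=(1-1/r)\gamma q^r.$$
We write $\approx$ for equality up to an additive $q^{-\Omega(r^3)}$, in operator norm for matrices. This error is smaller than every fixed power of $\gamma$.

**The covariance.** On functions on $\{0,\dots,r\}$, define the Markov operator
$$\mathsf Pu(s)=q^{-s}u(s)+(1-q^{-s})u(s-1).$$
The function $s\mapsto\binom sa_q$ is an eigenfunction of $\mathsf P$ with eigenvalue $q^{-a}$. Let $v(s)=\sum_{t=1}^st/(1-q^{-t})=O(r^2)$. Then
$$(I-\mathsf P)v(s)=s,\qquad(I-\mathsf P)^2v(s)=1-q^{-s}.\tag{9}$$
By $q$-binomial inversion, $v(s)=\sum_{a=1}^r\beta_a\binom sa_q$ with $|\beta_a|\le q^{O(r^2)}$.

Put $\Sigma(x,x)=1$. For $r$-subspaces at distance $a=r-\dim(x\cap x')\ge1$, put
$$\Sigma(x,x')=-\frac{\varepsilon\beta_a}{q^{a^2}\binom{d-r}a_q}.$$
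Let $\Sigma_W$ be the submatrix indexed by the $r$-subspaces of $W$.

**Test vectors.** Let $0\le j\le r$, and let $J$ be a space of dimension $2j$. Choose a nonzero function $\chi$ of pure degree $j$ on the $j$-subspaces of $J$. By (G2), $\chi$ is killed by both the down and the up operator of $J$. Its extension by zero is killed by the down operator of every $W\ge J$.

Hence $\hat\chi(x)=\sum_{y\le x\cap J}\chi(y)$ has pure degree $j$ on the $r$-subspaces of every $W\ge J$ of dimension at least $2r$. The same holds on the $(r-1)$-subspaces if $j<r$. Moreover, $\hat\chi(x)=\chi(x\cap J)$ when $\dim(x\cap J)=j$, and $\hat\chi(x)=0$ otherwise.

**Claim 7.6.** *Let $\dim W=k\le d$. If $k\le2d/3$, then $\Sigma_W\approx I$. If $k\ge d/3$, then the eigenvalue of $\Sigma_W$ in degree $j$ is*
$$\sigma_{k,j}\approx1-\varepsilon(\mathsf P^{d-k}v)(r-j).$$

*Proof.* There are $q^{a^2}\binom ra_q\binom{k-r}a_q$ subspaces of $W$ at distance $a$ from $x$ [BCN, Lemma 9.3.2]. So the entries at distance $a$ in one row sum to
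$$-\varepsilon\beta_a\binom ra_q\cdot\binom{k-r}a_q\Big/\binom{d-r}a_q.$$
The last ratio is at most $q^{-a(d-k)}$, which proves the first statement. For $k\ge d/3$ the ratio is $\approx q^{-a(d-k)}$.

Choose $x$ maximizing $|\hat\chi|$, and a uniform $x'$ at distance $a$ from it. Except with probability $O(q^{3r-k})$, we have $x'\cap J=x'\cap x\cap J$. Outside that exception, $\hat\chi(x')=\hat\chi(x)$ if $x\cap J\le x'$, and $\hat\chi(x')=0$ otherwise. The distance-$a$ walk therefore has eigenvalue $\approx\binom{r-j}a_q/\binom ra_q$ in degree $j$. Summing over $a$ gives
$$\sigma_{k,j}\approx1-\varepsilon\sum_a\beta_a\binom{r-j}a_qq^{-a(d-k)}.\qquad∎$$

In particular, $\|\Sigma_W-I\|=O(\varepsilon r^2)=O(1/(rd))$. Take standard Gaussian labels, and let $\varrho(W)$ be the density of $\mathcal N(0,\Sigma_W)$ with respect to $\mathcal N(0,I)$, evaluated at $\omega_W$. For large $r$ this is a consistent weighting. Below, covariances and independence refer to $\mathbb E^*$.

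**The kernel.** We must bound (8) at each level $k<d$. For $k<r$ we have $\mathcal K=0$, so assume $k\ge r$.

Let $\tau\lessdot W$ with $\dim W=k$. For each $(r-1)$-subspace $y\le\tau$, sum the labels $\omega_x$ over the class $\{x\le W:x\cap\tau=y\}$. From the resulting vector, subtract its conditional expectation given $\omega_\tau$, and multiply by the inverse square root of the covariance of the difference. This gives a standard Gaussian vector $\xi_{\tau,W}$, indexed by the subspaces $y$ and independent of $\omega_\tau$.

For distinct $W,W'\gtrdot\tau$, let $\mathsf C=\mathbb E^*\xi_{\tau,W}\xi_{\tau,W'}^{\top}$. This matrix is symmetric, is $GL(\tau)$-invariant, does not depend on $W,W'$, and has norm less than $1$.

Consider the automorphisms of $W+W'$ that preserve $W$ and fix $W'$ pointwise. They act transitively on each class. Averaging over them shows that differences of labels within a class are uncorrelated with $(\omega_{W'},\xi_{\tau,W})$, and hence independent of it. So, given $\omega_\tau$, the labels of $W$ and $W'$ depend on each other only through the vectors $\xi$. Mehler's formula [Jan] now gives the $L^2$ expansion
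$$\mathcal K(W,W')=\frac{\varrho(W)\varrho(W')}{\varrho(\tau)}\sum_{\nu\ne0}c^\nu H_\nu(\xi_{\tau,W})H_\nu(\xi_{\tau,W'}).\tag{10}$$
Here the $H_\nu$ are the orthonormal Hermite polynomials in an eigenbasis of $\mathsf C$, and $c^\nu$ is the corresponding monomial in the eigenvalues.

**Claim 7.7.** *If $k\le d/2$, then $\mathsf C\approx0$. If $k>d/2$, then the eigenvalue $c_j$ of $\mathsf C$ in degree $j<r$ satisfies*
$$|c_j|\le(1+O(\varepsilon r^2))\,\varepsilon q^{j-r}.$$

*Proof.* The first statement follows from $\Sigma_{W+W'}\approx I$.

For the second, take a test vector with $J\le\tau$. Write $\sigma_l=\sigma_{l,j}$ and $\alpha=q^{j-r}$. For $V\ge J$ of dimension $l$, let
$$G_V=\sum_{x\le V}\hat\chi(x)\omega_x,\qquad n_l=\sum_{x\le V}\hat\chi(x)^2.$$
Since $\hat\chi(x)=\hat\chi(x\cap\tau)$, the number $c_j$ is the conditional correlation of $G_W$ and $G_{W'}$ given $\omega_\tau$. As $\hat\chi$ is an eigenvector of each $\Sigma_V$,
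$$\operatorname{Var}G_V=\sigma_ln_l,\qquad\mathbb E^*[G_W\mid\omega_\tau]=\frac{\sigma_k}{\sigma_{k-1}}G_\tau.$$

Every $x$ in the support of $\hat\chi$ has $\dim(x+J)=r+j$. So a uniform hyperplane $V'$ of $V$ through $J$ contains $x$ with probability $\alpha_l=[l-r-j]/[l-2j]\approx\alpha$. Thus $n_{l-1}=\alpha_ln_l$ and $\operatorname{avg}_{V'}G_{V'}=\alpha_lG_V$.

Take variances in the last identity, with $V=W+W'$. All pairs of distinct hyperplanes through $J$ have the same covariance, and the diagonal has weight $\approx0$. We obtain $\operatorname{Cov}(G_W,G_{W'})/n_k\approx\alpha\sigma_{k+1}$. Consequently
$$c_j\approx\alpha\cdot\frac{\sigma_{k+1}-\sigma_k^2/\sigma_{k-1}}{\sigma_k-\alpha\sigma_k^2/\sigma_{k-1}}.$$
The denominator is $1-\alpha+O(\varepsilon r^2)$, where $\alpha\le1/2$. The numerator equals
$$(\sigma_{k+1}-2\sigma_k+\sigma_{k-1})-(\sigma_k-\sigma_{k-1})^2/\sigma_{k-1}.$$
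The chain $\mathsf P$ never increases $s$. So Claim 7.6 and (9) bound the absolute value of the numerator by $\varepsilon(1-\alpha)+O(\varepsilon^2r^2)$. ∎

For large $j$ these bounds are far larger than $\gamma$. The next claim shows that one global function cannot exploit this in many links at once.

**Claim 7.8.** *For small $\gamma$, $X$ is a $\gamma$-$q$-eposet with probability tending to one.*

*Proof.* Let $\|f\|=1$. Truncate (10) at a fixed degree, so that the tail of the series has $L^2$-norm at most $\gamma^2$. By Cauchy–Schwarz and Lemma 7.1(a), the tail contributes at most $\gamma^2+o(1)$ to (8). For the finitely many remaining $\nu$, put
$$a_{\tau,\nu}=\operatorname*{avg}_{W\gtrdot\tau}\frac{\varrho(W)}{\varrho(\tau)}f(W)H_\nu(\xi_{\tau,W}),\qquad\mathcal E=\operatorname*{avg}_\tau\varrho(\tau)\sum_\nu|c^\nu|a_{\tau,\nu}^2.$$
By Lemma 7.1(c) we may restore the diagonal $W=W'$. So the absolute value of (8) is at most $\mathcal E+\gamma^2+o(1)$.

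Define polynomials $F_\tau=\sum_\nu|c^\nu|a_{\tau,\nu}H_\nu$, and let $F(W)=\operatorname{avg}_{\tau\lessdot W}F_\tau(\xi_{\tau,W})$. Then $\mathcal E=\operatorname{avg}_W\varrho fF$, and hence
$$\mathcal E^2\le(1+o(1))\operatorname{avg}_W\varrho F^2.\tag{11}$$

We expand $F^2$ over pairs $\tau,\tau'\lessdot W$. The diagonal has weight $1/[k]$. For $\tau\ne\tau'$, let $z=\tau\cap\tau'$. Let $Q_z$ average a function on the $(r-1)$-subspaces of $\tau$ over the automorphisms of $\tau$ that fix $z$ pointwise. It is an orthogonal projection.

Each such automorphism extends to an automorphism of $W$ fixing $\tau'$ pointwise. The extension permutes the coordinates of $\xi_{\tau,W}$ and leaves $\omega_{\tau'}$ and $\xi_{\tau',W}$ unchanged. Averaging, and recalling that $\xi_{\tau,W}$ is independent of $\omega_\tau$, shows that
$$(I-Q_z)\xi_{\tau,W}\quad\text{is independent of}\quad(\omega_\tau,\ \omega_{\tau'},\ \xi_{\tau',W},\ Q_z\xi_{\tau,W}).$$

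For a polynomial $H$, let $H^z(\xi)=\mathbb E[H(\xi)\mid Q_z\xi]$. By the independence just shown and its counterpart for $\tau'$, the difference
$$H_\nu(\xi_{\tau,W})H_{\nu'}(\xi_{\tau',W})-H^z_\nu(\xi_{\tau,W})H^z_{\nu'}(\xi_{\tau',W})$$
has $\mathbb E^*$-mean zero given $\omega_\tau,\omega_{\tau'}$. Multiply it by $\varrho(W)/\sqrt{\varrho(\tau)\varrho(\tau')}$ and apply Lemma 7.1(b) above $z$, for each pair $\nu,\nu'$. This lets us replace $F_\tau F_{\tau'}$ by $F^z_\tau F^z_{\tau'}$, whatever the coefficients of these polynomials are. Using $2st\le s^2+t^2$ and Lemma 7.1(a), we get
$$\operatorname*{avg}_W\varrho F^2\le\operatorname*{avg}_\tau\varrho(\tau)\Big(\operatorname*{avg}_{z\lessdot\tau}\|F_\tau^z\|^2+\big(\tfrac1{[k]}+o(1)\big)\|F_\tau\|^2\Big),\tag{12}$$
where the norms are Gaussian $L^2$-norms.

Identify the Hermite polynomials of degree $t\ge1$ with symmetric $t$-tensors. Multiplication by $|c^\nu|$ becomes $|\mathsf C|^{\otimes t}$. The map $H\mapsto H^z$ becomes $Q_z^{\otimes t}\preceq Q_z\otimes I$. Let $\bar Q=\operatorname{avg}_zQ_z$, which commutes with $\mathsf C$ by (G2). Since $\|\mathsf C\|\le1$, the right side of (12) is at most $(\kappa+o(1))\mathcal E$, where
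$$\kappa=\big\||\mathsf C|\,(\bar Q+I/[k])\big\|.$$
By (11), $\mathcal E\le\kappa+o(1)$.

If $k\le d/2$, then $\kappa\approx0$. Otherwise we evaluate $\bar Q$ on a test vector, at a subspace $y$ maximizing $|\hat\chi|$. Except with probability $\approx0$, the random image $y'$ of $y$ satisfies $y'\cap J=y\cap J\cap z$. So the eigenvalue of $\bar Q$ in degree $j$ is $\approx\Pr[y\cap J\le z]\approx q^{-j}$. Claim 7.7 now gives
$$\kappa\le(1+O(\varepsilon r^2))\,\varepsilon q^{-r}\le(1+O(r^{-4}))(1-1/r)\gamma.$$
Hence $\kappa+\gamma^2+o(1)\le\gamma$. ∎

*Proof of Theorem 7.5.* By Lemma 7.2, $\|U^k_r\omega\|^2=\sigma_{k,0}/\binom kr_q+o(1)$. By Claim 7.6 and (9), $\sigma_{d,0}-\sigma_{d-1,0}\approx-\varepsilon r$. So for large $n$, the function $f=U^{d-1}_r\omega$ satisfies
$$\frac{\|Uf\|^2}{\|f\|^2}=\lambda_{d,r}\frac{\sigma_{d,0}}{\sigma_{d-1,0}}+o(1)=\lambda_{d,r}-(1-o_\gamma(1))r\gamma.$$
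Apply Lemma 7.3 with $e=(1+o_\gamma(1))r\gamma$, which Claim 7.8 and Theorem 6.2 allow. Here $g\ge q^{-r}/2$, so $e/g=O(r^{-5})$. We obtain an eigenvalue $\lambda_{d,r}-(1\pm o_\gamma(1))r\gamma$ of $A_d$. Its distance from every other $\lambda_{d,i}$ is at least $g-e>e$. ∎

## Appendix A: Concentration in Links

*Proof of Lemma 7.1.* Let $\ell=16d$. There are $O(N^d)$ pairs $\tau\lessdot W$, so (c) follows from Markov's inequality and a union bound. For the same reason, to prove (a) and (b) it suffices to bound the $\ell$th moment of the quantity in question by $O(N^{-\ell/8})$ for each fixed $\tau$.

Call the faces one rank above $\tau$ *points*, and those two ranks above it *lines*. There are $\Theta(N)$ points, and each line contains $O(1)$ of them. Group the labels $\omega_x$ by the value of $x+\tau$. Different groups are independent. The variable $\psi(W,W')$ uses only the groups of $\tau$, of the line $W+W'$, and of the points on that line. By Hölder's inequality, any product of $\ell$ centered variables $\psi$ has bounded expectation.

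(a) Expand the $\ell$th power of the average. A term has expectation zero unless each of its $\ell$ lines shares a point with another. In that case at least $\ell/2$ lines meet an earlier one. Such terms form a fraction $O(N^{-\ell/2})$ of the total.

(b) We use the trace method. Let $Z$ be the centered kernel. Then $\|Z\|^\ell\le\operatorname{tr}(ZZ^*)^{\ell/2}$. This trace is an average, over cyclic sequences of points $u_1,\dots,u_\ell$, of a product with one factor for each pair $\{u_i,u_{i+1}\}$.

Suppose that some factor is the only one using the group of its line, and the groups of the points on that line other than $u_i,u_{i+1}$. Integrating out these groups shows that the term has expectation zero.

For subsets, a surviving term must therefore repeat every pair. It then visits at most $\ell/2+1$ points, so the surviving fraction is $O(N^{1-\ell/2})$.

For subspaces, represent the points by vectors in $\mathbb F_q^n/\tau$. In a surviving term, the line of each factor has a third point that lies on the line of another factor. So for each $i$ there is a linear relation among the $u$'s whose support has size at most four and contains $i$ or $i+1$. These supports cover at least $\ell/2$ indices, so the relations span a space of dimension at least $\ell/8$. The vectors $u_i$ thus span a space of dimension at most $7\ell/8$. Such sequences form a fraction $O(N^{-\ell/8})$ of the total. ∎
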